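\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\K}{{\mathbb{K}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ocap}{\operatorname{ocap}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\tdim}{\operatorname{tdim}}
\newcommand{\rat}{\operatorname{ratio}}
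\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rc}{\operatorname{rc}}

\title[Subhomogeneous approximation and mean dimension]{The C*-algebra
of a free minimal $\Z^d$ action with torsion free $K_0$
is locally subhomogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Z^d$ act freely and minimally on a compact metric space~$X$,
and suppose that $K_0 (C^* (\Z^d, X))$ is torsion free.
We prove that $C^* (\Z^d, X)$ is locally approximated in norm
by recursive subhomogeneous algebras whose dimension ratios exceed
the mean dimension by arbitrarily little.
In particular, it has locally finite nuclear dimension,
even when the mean dimension is positive or infinite.
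The result holds for free minimal actions of arbitrary countably infinite
amenable groups, provided that they have the uniform Rokhlin property
and comparison.
\end{abstract}

\maketitle

Let a countably infinite amenable group $G$ act freely and minimally
on a compact metric space~$X$, and set $A = C^* (G, X)$.
A basic question about $A$ is whether its finite subsets
can be approximated in norm by subhomogeneous subalgebras.
A weaker question is whether they can be approximated
by subalgebras of finite nuclear dimension,
that is, whether $A$ has locally finite nuclear dimension.
The corresponding problems for general simple stably finite
nuclear C*-algebras are discussed in~\cite{EHS}.

For $G = \Z$, subhomogeneous approximations were found
by Putnam for the Cantor set~\cite{Pt},
and by Q.~Lin and Phillips for minimal diffeomorphisms~\cite{LP}.
The latter authors expected that no hypothesis on the dimension of~$X$
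would be needed.
For $G = \Z^d$ and mean dimension zero,
$A$ is ${\mathcal{Z}}$-stable (\cite{EN}, \cite{Niu2}),
and the approximations come from the classification theorem.
That route is closed for positive mean dimension,
since ${\mathcal{Z}}$-stability can fail~\cite{GK}.
The general results in the literature then either change the algebra
or change the norm.
For $G = \Z$, one can approximate
the orbit breaking subalgebras (\cite{EN}, \cite{PhRc})
or the tensor product of $A$ with a UHF algebra~\cite{ENST}.
For actions with the uniform Rokhlin property,
Niu approximates $A$ up to a remainder
which is small in trace~\cite{Niu1}.
Vaccaro~\cite{Vc} points out the lack of a proof
of locally finite nuclear dimension for such crossed products,
and uses a tracial substitute for it.

In this paper we remove the remainder.
Suppose that the action has the uniform Rokhlin property and comparison.
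By~\cite{Nr}, this is automatic if $G$ is abelian,
or more generally has finite conjugacy classes.
Suppose also that $K_0 (A)$ is torsion free.
We prove (Theorem~\ref{T_Main})
that $A$ is locally approximated by unital subhomogeneous subalgebras~$B$
of finite nuclear dimension such that
\[
\dim (\Prim_j (B)) \leq (\mdim (X, G) + \ep) \cdot j
\]
for all~$j$.
There is no restriction on the mean dimension,
on the invariant measures, or on $K_1 (A)$.
We have not been able to remove the hypothesis on $K_0 (A)$,
so we settle the two questions only under that hypothesis.
It is used once, in Proposition~\ref{P_Lift}.

We start from the idea which Phillips uses in~\cite{PhRc}
to bound the radius of comparison.
After coding the system in a shift over a cube,
the part of a given element which lies over a tower
depends only on the coordinates in one window.
It therefore lives over a base space whose dimension
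is linear in the size of the tower.
In~\cite{PhRc} the part outside the towers can be ignored,
but we must account for it.
We attach cells of dimension at most one to the tower algebra
until it carries the K-theory of the remainder.
A stable uniqueness theorem then moves the remainder into the enlarged algebra,
after the addition of a finite dimensional approximate representation.
Minimality provides a copy of that representation inside the towers,
and comparison shows that it has enough multiplicity.

Several other ideas are borrowed.
The towers, and the sharp form of the dimension count,
are essentially those of~\cite{Niu1}.
Making an algebra act by constant matrices on one tower,
in order to gain room there, is a device from~\cite{LP}.
The strategy of lifting modulo a small ideal
and comparing lifts in KK-theory comes from~\cite{Sc} and~\cite{CGSTW},
and the stable uniqueness theorem is that of~\cite{DE}.

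Section~\ref{Sec_Tow} constructs the tower algebras.
Section~\ref{Sec_Lift} contains the KK-theory.
The cells are attached in Section~\ref{Sec_Cells},
and the main theorem is proved in Section~\ref{Sec_Main}.
Section~\ref{Sec_Prob} lists some open problems.

\section{Towers and windows}\label{Sec_Tow}

We fix notation, collect the standard facts that we use,
and construct the tower algebras.

\begin{ntn}\label{N_Sub}
Let $B$ be a separable subhomogeneous C*-algebra.
We write $\Prim_j (B)$ for the space of classes of its $j$-dimensional
irreducible representations,
which is locally compact, Hausdorff, and second countable.
Set
\[
\tdim (B) = \max_j \dim (\Prim_j (B))
\qquad \text{and} \qquad
\rat (B) = \max_j \frac{\dim (\Prim_j (B))}{j}.
\]
The second number is the dimension ratio of~\cite{EN}.
If $\Prim (B)$ is partitioned into finitely many locally closed sets,
then, by the countable sum theorem,
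$\dim (\Prim_j (B))$ is the largest dimension
of its intersections with these sets.
So $\tdim$ is not increased by passing to matrix algebras,
hereditary subalgebras, or quotients,
and its value on an extension is the maximum of its values
on the ideal and the quotient.
\end{ntn}

For a closed set $F \subset X$,
let $\ocap (F)$ be the supremum of $\mu (F)$
over the invariant Borel probability measures~$\mu$.
Approximate invariance of finite subsets of~$G$
always refers to left translation.

\begin{dfn}[See \cite{Niu1} and~\cite{Nr}]\label{D_URPC}
The action has the {\emph{uniform Rokhlin property}}
if for every $\ep > 0$ there are finitely many open sets $V_i \subset X$
and finite sets $S_i \subset G$, as invariant as we wish,
such that the sets $s V_i$, for all $i$ and all $s \in S_i$, are disjoint,
and $\ocap \big( X \setminus \bigcup_i S_i V_i \big) < \ep$.

It has {\emph{comparison}} if whenever $F$ is closed, $O$ is open,
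and $\mu (F) < \mu (O)$ for all invariant probability measures~$\mu$,
then $F$ has a finite open cover whose members have
pairwise disjoint translates contained in~$O$.
\end{dfn}

\begin{cnv}\label{Cv_Main}
Until the end of the proof of Theorem~\ref{T_Main},
$G$ is a countably infinite amenable group acting freely and minimally
on a compact metric space~$X$,
with the uniform Rokhlin property and comparison.
We set $A = C^* (G, X)$,
with standard unitaries $u_g$ satisfying $u_g f u_g^* = f \circ g^{-1}$.
For $O \subset X$ open,
$\Her (O)$ is the hereditary subalgebra of $A$ generated by $C_0 (O)$.
We regard $A$ as the constant sequences in
$A_{\infty} = \ell^{\infty} (A) / c_0 (A)$.
For subalgebras $B_n \subset M_m (A)$,
we let $[B_n] \subset M_m (A_{\infty})$ be the image of $\prod_n B_n$.
We write $\K$ for the compact operators on $\ell^2$.
\end{cnv}

\begin{rmk}\label{R_Facts}
We use the following known facts.
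\begin{enumerate}
\item\label{F_UCT}
$A$ is simple, nuclear, and infinite dimensional.
It satisfies the Universal Coefficient Theorem~\cite{Tu}.
Having a faithful trace, it is quasidiagonal~\cite{TWW}.
By Voiculescu's theorem, every unital representation of $A$
on a separable Hilbert space is then quasidiagonal.
\item\label{F_K1}
$A$ has stable rank one (\cite{LN}; see the introduction of~\cite{Nr}),
and hence so do its hereditary subalgebras.
For a unital algebra of stable rank one,
the map $U / U_0 \to K_1$ is bijective~\cite{Rf}.
Since $K_1 (\Her (O)) \cong K_1 (A)$ for every nonempty open set~$O$,
every class in $K_1 (A)$ contains a unitary of~$A$,
and every unitary of $A$ is homotopic to one in $1 + \Her (O)$.
\item\label{F_ocap}
If $F_1 \supset F_2 \supset \cdots$ are closed,
then $\ocap (F_n) \to \ocap \big( \bigcap_n F_n \big)$.
Points have capacity zero.
If $\ocap (F) < \dt$, then for all sufficiently invariant finite $S \subset G$
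and all $x \in X$, at most $\dt |S|$ elements $s \in S$ satisfy $s x \in F$.
The invariant measures of a fixed nonempty open set
are bounded away from zero.
\item\label{F_mdim}
Let ${\mathcal{U}}$ be a finite open cover of $X$ and let $\dt > 0$.
For all sufficiently invariant~$S$,
the cover $\bigvee_{s \in S} s^{-1} {\mathcal{U}}$
has a finite open refinement whose nerve has dimension
at most $(\mdim (X, G) + \dt) |S|$.
(See~\cite{LW}.)
\end{enumerate}
\end{rmk}

Fix $x_0 \in X$.
Fix also a real number $r > \mdim (X, G)$,
or take $r = \infty$ if the mean dimension is infinite.

\begin{lem}\label{L_Tow}
There are a continuous function $\beta \colon X \to [0, 1]$
with $\beta^{-1} (1) = \{ x_0 \}$,
subalgebras $C_n \subset A$,
and functions $t_n \in C_n \cap C (X)$ with $0 \leq t_n \leq 1$,
such that:
\begin{enumerate}
\item\label{T_dim}
Each $C_n$ is a finite direct sum $\bigoplus_i C_0 (Z_i, M_{|S_i|})$,
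in which $Z_i$ is finite dimensional and $\dim (Z_i) \leq r |S_i|$.
(We suppress the dependence on~$n$.)
\item\label{T_cent}
$\| t_n a - a t_n \| \to 0$ and $\dist (a t_n, C_n) \to 0$ for all $a \in A$.
\item\label{T_small}
$\ocap \big( \ov{ \{ t_n < 1 \} } \big) \to 0$.
\item\label{T_mult}
For $\ph \in C ([0, 1]^2)$,
the function $\ph (t_n, \beta)$ multiplies $C_n$ into itself.
For each $g \in G$ and all sufficiently large~$n$,
we have $u_g \ph (t_n, \beta) \in C_n$
whenever $\ph$ vanishes on $\{ 0 \} \times [0, 1]$.
\item\label{T_rank}
For every $\gamma > 0$ there is $\eta > 0$ such that,
for all sufficiently large~$n$,
every element of $C_n \cap C (X)$ supported in $\{ \beta \geq 1 - \eta \}$
has rank at most $\gamma |S_i|$ at each point of~$Z_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\dt > 0$ with $\mdim (X, G) + 3 \dt \leq r$,
and choose $\beta$ with $\beta^{-1} (1) = \{ x_0 \}$
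and $\ocap (\supp (\beta)) < \dt$.
Let $f_1, f_2, \ldots$ be dense in $C (X, \R)$,
and let $K_1 \subset K_2 \subset \cdots$ be finite symmetric sets
containing $1$ whose union is~$G$.

Fix~$n$, and set $K = K_n$ and $f = (f_1, \ldots, f_n)$.
The map $x \mapsto (f (s x))_{s \in G}$ codes $X$ in a shift over a cube.
Let ${\mathcal{U}}$ be a finite open cover
on whose members $f_1, \ldots, f_n$ oscillate by less than $1 / n$.
Choose towers $(S_i, V_i)$ as in Definition~\ref{D_URPC} with $\ep = 1 / n$.
We take $S_i$ so invariant that $|S_i| > 1 / \dt$,
that Remark~\ref{R_Facts}(\ref{F_ocap}) applies to $\supp (\beta)$,
that Remark~\ref{R_Facts}(\ref{F_mdim}) applies to~${\mathcal{U}}$,
and that $K^n s \subset S_i$ for at least $(1 - 1 / n) |S_i|$ elements~$s$.

Take a partition of unity $(\ph_j)$ subordinate to the refinement
in Remark~\ref{R_Facts}(\ref{F_mdim}),
and points $x_j$ in its members.
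Define
\[
\zeta_i (x) = \sum_j \ph_j (x) \, (f (s x_j))_{s \in S_i}.
\]
Each coordinate of $\zeta_i (x)$ is within $1 / n$
of the corresponding coordinate of the window $(f (s x))_{s \in S_i}$.
The range of $\zeta_i$ lies in a finite union of simplices
of dimension at most $(\mdim (X, G) + \dt) |S_i|$.
Also, $(\beta (s x))_{s \in S_i}$ always lies in a face of $[0, 1]^{S_i}$
of dimension at most $\dt |S_i|$.

By Remark~\ref{R_Facts}(\ref{F_ocap}),
there are open sets $V_i'$ with $\ov{V_i'} \subset V_i$
and $\ocap \big( X \setminus \bigcup_i S_i V_i' \big) < 1 / n$.
Choose continuous $\chi_i \colon X \to [0, 1]$,
equal to $1$ on $V_i'$ and with support in~$V_i$.
Let $Z_i$ be the image of $\{ \chi_i > 0 \}$ under
\[
x \mapsto \big( \chi_i (x), \, \zeta_i (x), \, (\beta (s x))_{s \in S_i} \big).
\]
This map is proper onto $Z_i$, so it identifies $C_0 (Z_i)$
with a subalgebra of $C_0 (V_i)$.
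Let $C_n$ be the span of all $u_s C_0 (Z_i) u_{s'}^*$ with $s, s' \in S_i$.
Then (\ref{T_dim}) holds.

For $s \in G$, let $\lambda_i (s)$ be $1 / n$ times the number of
$j \in \{ 1, \ldots, n \}$ with $K^j s \subset S_i$.
For $g \in K$ we have $| \lambda_i (g s) - \lambda_i (s) | \leq 1 / n$,
and $\lambda_i (s) > 0$ implies $g s \in S_i$.
Set $t_n = \sum_{i, s} \lambda_i (s) u_s \chi_i u_s^*$.
Then $\| u_g t_n u_g^* - t_n \| \leq 1 / n$ for $g \in K$,
and the capacity in~(\ref{T_small}) is at most $2 / n$.
For $g \in K$ and $j \leq n$,
\[
f_j u_g t_n
 = \sum_{i, s} \lambda_i (s) \, u_{g s} (f_j \circ g s) \chi_i u_s^*.
\]
Replacing $f_j \circ g s$ by the corresponding coordinate of $\zeta_i$
gives an element of $C_n$, with an error of at most $1 / n$.
This proves~(\ref{T_cent}).
On the level $s V_i$, the function $\ph (t_n, \beta)$
is the translate of $\ph (\lambda_i (s) \chi_i, \, \beta \circ s)$,
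which gives~(\ref{T_mult}).
The sets $S_i$ become more and more invariant as $n \to \infty$,
so (\ref{T_rank}) follows from Remark~\ref{R_Facts}(\ref{F_ocap}).
\end{proof}

\begin{ntn}\label{N_h}
Fix objects as in Lemma~\ref{L_Tow}.
Set $C_n^+ = C_n + \C 1_A$ and $h_n = \min (1, 2 t_n)$,
and let $h \in A_{\infty}$ be the class of $(h_n)$.
Then $h$ commutes with $A$, and $h A \subset [C_n]$.
Define
\[
J = C^* \big( 1 - h, \, (h - h^2) A \big) \subset [C_n^+]
\qquad \text{and} \qquad
J' = C^* \big( (1 - h) A \big).
\]
Thus $J \subset J'$, and $1 - h$ is strictly positive in both.
\end{ntn}

The algebra $J'$ is the remainder,
and $J$ is the part of it which the towers see.

\section{Lifting modulo the remainder}\label{Sec_Lift}

We show that $A$ can be moved into $h A$ plus a given enlargement of~$J$,
after adding a scalar representation,
provided that the enlargement has suitable K-theory.

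\begin{ntn}\label{N_K}
Let $\pi$ be the representation of $A$ on $\ell^2 (G)$ given by
$\pi (f) \dt_s = f (s x_0) \dt_s$ and $\pi (u_g) \dt_s = \dt_{g s}$.
Let $\pi_0 = \pi \oplus 0$, acting on $H = \ell^2 (G) \oplus \ell^2$.
We also write $\pi_0$ for $\pi_0 \otimes 1$ on a Hilbert module $H \otimes E$.

For a C*-algebra $E$ containing~$J$,
let $\cK (E)$ be the algebra of compact operators on the Hilbert $E$-module
$\ov{(1 - h) E} \oplus (H \otimes E)$.
It is a hereditary subalgebra of $\K (\C \oplus H) \otimes E$,
and is natural for inclusions.
The formula
\[
\sigma (a) = h a \oplus \pi_0 (a)
\]
defines a map from $A$ to the multipliers of $\cK (E)$
which is a homomorphism modulo $\cK (E)$.
If $E$ contains $J'$, then $\iota (a) = a \oplus \pi_0 (a)$
is a homomorphism, and $\iota (a) - \sigma (a) \in \cK (E)$.

The extension defined by $\sigma$ has a class in $KK^1 (A, E)$,
which is the image of one class $\omega \in KK^1 (A, J)$.
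Its index map $\partial \colon K_1 (A) \to K_0 (J)$
sends the class of a unitary $w \in A$ to $[P (w)] - [e_{11}]$, where
\[
V (w) = \begin{pmatrix} h w & - (1 - h^2)^{1/2} \\
   (1 - h^2)^{1/2} & h w^* \end{pmatrix}
\quad \text{and} \quad
P (w) = V (w) e_{11} V (w)^* \in e_{11} + M_2 (J).
\]
\end{ntn}

Since $A$ is nuclear, Kasparov's theorem~\cite{Ks}
says that $\pi_0$ is absorbing over every separable C*-algebra~$E$.
We need the following consequences.
The first two are standard (see Sections 15 and~17 of~\cite{Bl}),
and the third is the stable uniqueness theorem in Section~3 of~\cite{DE}.

\begin{thm}\label{T_KK}
Let $E$ be separable.
Consider maps from $A$ to the adjointable operators
on countably generated Hilbert $E$-modules.
\begin{enumerate}
\item\label{KK_1}
If $s$ is a homomorphism modulo the compact operators
whose class in $KK^1 (A, E)$ is zero,
then $s \oplus \pi_0$ is a compact perturbation of a homomorphism.
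\item\label{KK_2}
Every element of $KK (A, E)$ is the class of a Cuntz pair $(\ph, \pi_0)$.
\item\label{KK_3}
If a Cuntz pair $(\ph, \psi)$ has class zero,
then $\ph \oplus \pi_0$ and $\psi \oplus \pi_0$
are approximately unitarily equivalent,
by unitaries which are compact perturbations of~$1$.
\end{enumerate}
\end{thm}

\begin{prp}\label{P_Lift}
Assume that $K_0 (A)$ is torsion free.
Let $D \subset D'$ be separable stable C*-algebras
such that $J' \subset D'$ and $J \subset D$.
Suppose that:
\begin{enumerate}
\item\label{Lift_K}
$K_0 (D) \to K_0 (D')$ is surjective and $K_1 (D) \to K_1 (D')$ is bijective.
\item\label{Lift_ind}
The range of $\partial$ maps to zero in $K_0 (D)$.
\end{enumerate}
Then for every finite set $F \subset A$ and every $\ep > 0$
there are a unitary $z \in 1 + \cK (D')$ and elements $k_a \in \cK (D)$
such that
\[
\| z \iota (a) z^* - \sigma (a) - k_a \| < \ep
\]
for all $a \in F$.
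\end{prp}

\begin{proof}
Set $\widehat{D} = \ell^{\infty} (D) / c_0 (D)$,
and define $\widehat{D}'$ similarly.
Since $D$ is stable, $K_j (\ell^{\infty} (D)) = \prod_n K_j (D)$
(Section~2.7 of~\cite{WY}).
So
\[
K_j (\widehat{D})
 = \prod\nolimits_n K_j (D) \Big/ \bigoplus\nolimits_n K_j (D),
\]
and likewise for $D'$.
Thus $\widehat{D} \subset \widehat{D}'$ still satisfies~(\ref{Lift_K}).
Both $K_0 (\widehat{D})$ and the kernel $N$
of $K_0 (\widehat{D}) \to K_0 (\widehat{D}')$
have the form $\prod_n M / \bigoplus_n M$ for an abelian group~$M$.
Such groups are algebraically compact (Section~42 of~\cite{Fc}),
that is, pure extensions with such a subgroup split.
An extension with torsion free quotient is pure, so
\begin{equation}\label{Eq_Ext}
\Ext \big( K_0 (A), K_0 (\widehat{D}) \big) = 0
\qquad \text{and} \qquad
\Ext (K_0 (A), N) = 0.
\end{equation}

Define $KK^j (A, \widehat{D})$ to be the direct limit of $KK^j (A, E)$
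over the separable subalgebras $E \subset \widehat{D}$ which contain~$D$,
and similarly for $\widehat{D}'$.
Countably many such subalgebras always have an upper bound,
and $K_* (A)$ is countable.
So $\Hom (K_* (A), -)$ and $\Ext (K_* (A), -)$ commute with these limits,
and the natural exact sequence of the Universal Coefficient Theorem~\cite{RS}
holds for $\widehat{D}$ and $\widehat{D}'$.

We claim that $KK (A, \widehat{D}) \to KK (A, \widehat{D}')$ is surjective.
The map on the $\Ext$ terms is surjective by~(\ref{Lift_K})
and right exactness of $\Ext$.
The map on the $\Hom$ terms is surjective by~(\ref{Lift_K})
and the second part of~(\ref{Eq_Ext}).
The claim follows.

We next claim that $\omega$ vanishes in $KK^1 (A, \widehat{D})$.
It vanishes in $KK^1 (A, \widehat{D}')$, because of the homomorphism~$\iota$.
Its component in $\Hom (K_0 (A), K_1 (\widehat{D}))$
is therefore zero by~(\ref{Lift_K}),
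and its component in $\Hom (K_1 (A), K_0 (\widehat{D}))$
is zero by~(\ref{Lift_ind}).
So it lies in
\[
\Ext \big( K_0 (A), K_0 (\widehat{D}) \big)
 \oplus \Ext \big( K_1 (A), K_1 (\widehat{D}) \big).
\]
The first summand is zero by~(\ref{Eq_Ext}),
and the second maps injectively to $KK^1 (A, \widehat{D}')$ by~(\ref{Lift_K}).
This proves the claim.

By Theorem~\ref{T_KK}(\ref{KK_1}),
there are a separable $E \subset \widehat{D}$
and a homomorphism $\psi$ with $\psi (a) - \sigma (a) \in \cK (E)$
for all~$a$.
Let $E' \subset \widehat{D}'$ be separable and contain $E$ and~$D'$.
Multiplicativity of $\psi$ is an identity between elements of $\cK (E)$,
so the same formula defines a homomorphism over~$E'$,
or over any other algebra containing~$E$.
Then $(\psi, \iota)$ is a Cuntz pair over~$E'$.
By the first claim and Theorem~\ref{T_KK}(\ref{KK_2}),
after enlarging $E$ and $E'$
there is a Cuntz pair $(\ph, \pi_0)$ over $E$
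such that $(\psi \oplus \ph, \, \iota \oplus \pi_0)$ has class zero over~$E'$.

By Theorem~\ref{T_KK}(\ref{KK_3}),
a unitary which is a compact perturbation of $1$ over $E'$
conjugates $\iota \oplus \pi_0 \oplus \pi_0$
to within $\ep / 3$ of $\psi \oplus \ph \oplus \pi_0$ on~$F$.
The second map is a compact perturbation, over~$E$,
of $\sigma \oplus \pi_0 \oplus \pi_0$.
By Voiculescu's theorem, a unitary from $H^3$ to $H$
conjugates $\pi_0 \oplus \pi_0 \oplus \pi_0$
to within $\ep / 3$ of $\pi_0$ on~$F$.
We thus get the conclusion with $E$ and $E'$ in place of $D$ and~$D'$.

Finally, $\cK (E')$ embeds in $\ell^{\infty} (\cK (D')) / c_0 (\cK (D'))$,
compatibly with multiplication by $\iota (a)$,
and $\cK (E)$ is carried to classes of sequences in $\cK (D)$.
The expression to be estimated is in $\cK (E')$.
Represent $z$ by a sequence of unitaries and $k_a$ by a sequence in $\cK (D)$,
and take terms sufficiently far out.
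\end{proof}

\section{Attaching cells}\label{Sec_Cells}

In this section we construct algebras $D$ and $D'$
as in Proposition~\ref{P_Lift}.
They are supported on sets of small capacity,
and $D$ is represented by subhomogeneous algebras.
We first deal with the index map.
For $\eta \in (0, 1)$ set
\[
v_n^{\eta}
 = \min \Big( 1, \; 2 \max \big( 1 - t_n, \, 1 - \eta^{-1} (1 - \beta) \big) \Big).
\]
This function is $1$ on $\{ h_n < 1 \} \cup \{ \beta > 1 - \eta / 2 \}$,
and is nonzero exactly on $\{ t_n < 1 \} \cup \{ \beta > 1 - \eta \}$.

\begin{lem}\label{L_Index}
There are $\eta_n \to 0$ with the following property.
Set $v_n = v_n^{\eta_n}$ and $O_n = \{ v_n > 0 \}$,
and let $v \in A_{\infty}$ be the class of $(v_n)$.
Then $\ocap (\ov{O_n}) \to 0$, and there is a separable C*-algebra $L$ with
\[
J \subset L \subset [C_n^+ \cap \Her (O_n)]
\]
such that $v$ acts as a unit on $L$
and the range of $\partial$ maps to zero in $K_0 (L)$.
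\end{lem}

\begin{proof}
Fix a unitary $w \in A$ and $\eta \in (0, 1)$.
By Remark~\ref{R_Facts}(\ref{F_K1}),
$w$ is homotopic to a unitary $w' \in 1 + \Her ( \{ \beta > 1 - \eta / 2 \} )$.
The projections $P (w)$ and $P (w')$ are then homotopic in $e_{11} + M_2 (J)$,
so they are conjugate by a unitary in $1 + M_2 (J)$.
Moreover, $P (w') = V (w') e_{11} V (w')^*$.
Since $h w' - 1 = h (w' - 1) - (1 - h)$,
the entries of $V (w') - 1$ are in $[C_n^+]$,
and the class of $(v_n^{\eta})$ acts as a unit on them.
So there are unitaries $U_n \in M_2 (C_n^+)$ such that
\[
\| U_n e_{11} U_n^* - P_n \|, \qquad
\| (1 - v_n^{\eta}) (U_n - 1) \|, \qquad
\| (U_n - 1) (1 - v_n^{\eta}) \|
\]
all tend to zero,
where $(P_n)$ is a fixed sequence representing $P (w)$.

Choose countably many unitaries $w$ representing all of $K_1 (A)$.
By a diagonal argument, if $\eta_n \to 0$ slowly enough,
then for each of them the last statement holds
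with $v_n$ in place of $v_n^{\eta}$.
Let $L$ be generated by $J$ and the entries of the resulting elements $U - 1$.
Then $v$ acts as a unit on~$L$,
and $[P (w)] - [e_{11}]$ vanishes in $K_0 (L)$ for each of these~$w$.

An element of $L$ is represented by a bounded sequence
$\lambda_n (1 - h_n) + y_n$, with $(\lambda_n)$ a bounded sequence of scalars
and $y_n \in C_n$.
It is also represented by $\lambda_n (1 - h_n) + v_n y_n v_n$,
which is in $C_n^+ \cap \Her (O_n)$ by Lemma~\ref{L_Tow}(\ref{T_mult}).
The statement about capacity follows from Lemma~\ref{L_Tow}(\ref{T_small})
and Remark~\ref{R_Facts}(\ref{F_ocap}).
\end{proof}

We will kill a class in $K_1$ by adjoining a positive contraction $c$
such that $\exp (2 \pi i c)$ already lies in the algebra.
The next lemma turns an approximate relation of this kind into an exact one.

\begin{lem}\label{L_Log}
For every $\ep > 0$ there is $\dt > 0$ such that the following holds.
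Let $w$ be a unitary and $c_1$ a positive contraction
in a unital C*-algebra~$B$, with $\| w - \exp (2 \pi i c_1) \| < \dt$.
Then there is a positive contraction $c \in C^* (w - 1, \, c_1)$ such that
\[
\| c - c_1 \| < \ep
\qquad \text{and} \qquad
\exp (2 \pi i c) - 1 \in C^* (w - 1).
\]
\end{lem}

\begin{proof}
Regard functions on $[0, 1]$ with equal values at the endpoints
as functions on the circle.
Choose a continuous function $\ph \colon [0, 1] \to [0, 1]$,
within $\ep / 2$ of the identity,
which is $0$ near $0$ and $1$ near~$1$.
Then $\gamma = \ph - \ph^2$ and $\eta = \exp (2 \pi i \ph)$
are functions on the circle.
Choose a continuous function $\kappa$ from the circle to $[0, 1]$
which is $1$ near the endpoints and vanishes where $0 < \ph < 1$.
Choose a continuous real function $f$ on the circle
which agrees with $\ph$ wherever $\kappa \neq 1$.
Set
\[
y = f (w) + \kappa (w) \, (\ph - f) (c_1) \, \kappa (w)
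\qquad \text{and} \qquad
x = y - y^2 - \gamma (w).
\]
If $w = \exp (2 \pi i c_1)$, then $y = \ph (c_1)$ and $x = 0$.
So, by polynomial approximation,
for a suitable $\dt$ depending only on $\ep$, the element
\[
c = \tfrac{1}{2} + \big( y - \tfrac{1}{2} \big) (1 - 4 x)^{-1/2}
\]
is defined and satisfies $\| c - c_1 \| < \ep$.
The formula gives $0$ when $w = 1$ and $c_1 = 0$,
so $c \in C^* (w - 1, \, c_1)$.

Let $I = \ov{\kappa (w) B \kappa (w)}$.
This is an ideal in $C^* (w) + I$,
it is annihilated by $\gamma (w)$ and by $\eta (w) - 1$,
and it contains $x$ and $c - f (w)$.
In particular, $x$, $y$, and $\gamma (w)$ commute,
and a computation gives $c - c^2 = \gamma (w)$.
So $c$ is a positive contraction.

We check that $\exp (2 \pi i c) = \eta (w)$
in each irreducible representation of $C^* (w) + I$.
If the representation is nonzero on~$I$,
then $\gamma (w)$ goes to $0$ and $\eta (w)$ goes to~$1$,
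so $c$ goes to a projection, and the equation holds.
Otherwise $w$ goes to a point at which $\kappa$ vanishes,
and $c$ goes to the value of $\ph$ there.
The equation holds in this case also.
\end{proof}

\begin{dfn}\label{D_Adm}
A subalgebra $\Sigma \subset M_m (A)$ is {\emph{$n$-admissible}}
if it is subhomogeneous, it contains $e_{11} \otimes 1$,
its corner by this projection is $e_{11} \otimes C_n^+$,
and the ideal $\Sigma^0$ generated by $e_{11} \otimes C_n$
satisfies $\tdim (\Sigma / \Sigma^0) \leq 1$.
\end{dfn}

Note that $\Prim (\Sigma^0)$ is the disjoint union of the spaces~$Z_i$,
and that matrix algebras over $\Sigma$ are again $n$-admissible.

\begin{prp}\label{P_Cells}
There are a separable C*-algebra $M \supset J'$,
a homomorphism $\theta \colon M \to [\Her (O_n)]$ which is the identity on~$J'$,
and a subalgebra $D \subset D' = \K \otimes M$, such that:
\begin{enumerate}
\item\label{Cells_K}
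With $J'$ placed in the first diagonal entry,
$D$ and $D'$ satisfy the conditions imposed on them in Proposition~\ref{P_Lift}.
\item\label{Cells_Rep}
For every finite subset of $D$ and every $\ep > 0$,
there are $m$ and $n$-admissible algebras $\Sigma_n \subset M_m (A)$
such that the image of this subset under ${\mathrm{id}} \otimes \theta$
is within $\ep$ of $[\Sigma_n \cap M_m (\Her (O_n))]$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $L$ be as in Lemma~\ref{L_Index}, and set $L' = C^* (L, J')$.
Then $v$ acts as a unit on~$L'$.
Let $\widetilde{L}'$ be obtained by adjoining a new identity, and set
\[
M = \big\{ (x, f) \in \widetilde{L}' \oplus C_0 ((0, 1]) \colon
   \text{the scalar part of $x$ is $f (1)$} \big\}.
\]
Define $\theta (x, f) = (x - f (1) 1) + f (v)$.
The algebra $L'$ is an ideal in $M$ with contractible quotient,
so $K_* (L') = K_* (M)$.
Let $M_0 \cong C_0 ((0, 1])$ be the subalgebra of all pairs $(f (1) 1, \, f)$.
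We identify $\K \otimes \K$ with $\K$ by enumerating basis vectors,
keeping the first one in place.

\emph{Step 1: Surjectivity.}
For each class in $K_1 (L')$, choose a unitary $w \in 1 + M_j (L')$
representing it, and form $C^* (w - 1)$.
For each class in $K_0 (L')$, choose a projection $p \in M_j (\widetilde{L}')$,
with scalar part~$p_0$, such that the class is $[p] - [p_0]$,
and form the ideal generated by $p - p_0$ in $C^* (1, p, p_0)$.
In both cases we get a subalgebra of $M_j (L')$
from whose K-theory the given class comes.
Let $D_1 \subset \K \otimes M$ be the block diagonal direct sum of
$L$, $M_0$, and these countably many algebras.
Then $K_* (D_1) \to K_* (M)$ is surjective.

\emph{Step 2: Logarithms.}
Let $\xi$ be in the kernel of $K_1 (D_1) \to K_1 (M)$.
We claim that there is a positive contraction $c$,
which is a finite matrix over~$M$,
such that $\exp (2 \pi i c) - 1$ is a matrix over a finite sum
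of the summands of~$D_1$,
and $[\exp (2 \pi i c)] = \xi$ in $K_1 (D_1)$.

Since $M_0$ is contractible,
$\xi$ is represented by a unitary $W$ such that $W - 1$ is a matrix
over a finite sum of summands other than~$M_0$.
Thus $W \in 1 + M_j (L')$ for some~$j$.
After enlarging the matrix,
there are unitaries $W = W_0, W_1, \ldots, W_N = 1$ in $1 + M_j (L')$
with consecutive terms as close as we wish.
Let $w_0$ be the cyclic shift with $N$ blocks,
and let $w$ be obtained from it by putting $W$ in the $(1, N)$ position.
With $\Omega = \diag (W_1, \ldots, W_N)$,
the nonzero blocks of $\Omega^* w \Omega$ are $W_{i + 1}^* W_i$
for $0 \leq i < N$.
So $w$ is as close as we wish to $\Omega w_0 \Omega^*$.
This unitary has finite spectrum,
and so has the form $\exp (2 \pi i c_1)$ for a positive contraction~$c_1$.
Lemma~\ref{L_Log} gives a positive contraction $c_2$ over $\widetilde{L}'$
such that $\exp (2 \pi i c_2)$ is in $C^* (w)$
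and is at distance less than $2$ from~$w$.

Choose a continuous function $\ph \colon [0, 1] \to [0, 1]$,
fixing $0$ and~$1$,
which takes only the values $0$ and $1$
on the finite spectrum of the scalar part of~$c_2$.
Set $c_3 = \ph (c_2)$.
Its scalar part is a projection~$q_1$.
The unitary $\exp (2 \pi i c_3)$ is homotopic to $w$ in $C^* (w)$,
and has scalar part~$1$.
Therefore $\exp (2 \pi i c_3) - 1$ is a matrix over $C^* (W - 1)$,
and $[\exp (2 \pi i c_3)] = \xi$ in $K_1 (D_1)$.

It remains to remove the scalar part.
Pad $c_3$ with zeros until there is a scalar projection~$q_0$,
with the same rank as $q_1$,
supported in the coordinates which belong to copies of the summand~$M_0$.
Choose a continuous matrix valued function $\gamma$ on $[0, 1]$
such that $\gamma (t) = 2 t q_0$ for $t \leq 1 / 2$,
such that $\gamma (t)$ is a projection for $t \geq 1 / 2$,
and such that $\gamma (1) = q_1$.
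Then $c = (c_3, \gamma)$ is a positive contraction over~$M$.
Moreover, $\exp (2 \pi i c) - 1$ is the sum of $\exp (2 \pi i c_3) - 1$
and a matrix over the summand~$M_0$.
The claim is proved.

\emph{Step 3: Injectivity.}
Apply Step~2 to every element of the kernel,
and call the resulting contractions $c^{(1)}, c^{(2)}, \ldots$.
Place $D_1$ and these contractions in disjoint diagonal blocks
of $\K \otimes \K \otimes M$, with $D_1$ first.
Let $I$ be the hereditary subalgebra of $\K \otimes D_1$
generated by this copy of $D_1$ and all $c^{(i)} - (c^{(i)})^2$.
It is full, so $K_* (I) = K_* (D_1)$.
Since $f (c^{(i)}) \in I$ for all $f \in C_0 ((0, 1))$,
each $c^{(i)}$ multiplies $I$ into itself, and is a projection modulo~$I$.

Let $D_2$ be generated by $I$ and the elements $c^{(i)}$.
Then $D_2 / I$ is a direct sum of copies of~$\C$,
so $K_1 (D_1) \to K_1 (D_2)$ is surjective.
This map kills every class $[\exp (2 \pi i c^{(i)})]$.
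Hence $K_1 (D_2) \to K_1 (M)$ is bijective.
Set $D = \K \otimes D_2$.
It contains~$L$, so (\ref{Cells_K}) holds.

\emph{Step 4: Representing sequences.}
To prove~(\ref{Cells_Rep}), it suffices to treat the subalgebra of $D_2$
which is built in the same way from finitely many of the $c^{(i)}$
and a sufficiently large finite set of summands of~$D_1$.

Lift each of the unitaries $w$ involved in these summands
to unitaries $w_n \in 1 + M_j (\Her (O_n))$,
and each of the projections $p$
to projections $p_n \in p_0 + M_j (\Her (O_n))$.
Let $\Gamma_n$ be the block diagonal sum of $C_n^+$, of $C^* (v_n)$,
of the algebras $C^* (w_n - 1)$,
and of the ideals generated by $p_n - p_0$ in $C^* (1, p_n, p_0)$.
An algebra generated by two projections has irreducible representations
of dimension at most~$2$, and satisfies $\tdim \leq 1$.
So all summands of $\Gamma_n$ after the first
are subhomogeneous with $\tdim \leq 1$.
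By Lemma~\ref{L_Index},
the chosen summands of $D_1$ are represented by sequences in $\Gamma_n$
with entries in $\Her (O_n)$.

Lift the image of $\exp (2 \pi i c^{(i)})$ to unitaries
which differ from $1$ by matrices over $\Gamma_n$
with entries in $\Her (O_n)$.
Lift the image of $c^{(i)}$ to positive contractions over $\Her (O_n)$.
Apply Lemma~\ref{L_Log} with tolerances tending slowly to zero,
and use $0$ for the finitely many $n$ to which it does not apply.
We get new lifts $c^{(i)}_n$ over $\Her (O_n)$
such that $f (c_n^{(i)})$ is a matrix over $\Gamma_n$
for all $f \in C_0 ((0, 1))$.

Define $\Sigma_n$ from $\Gamma_n$ and the $c_n^{(i)}$
as $D_2$ was defined from $D_1$ and the $c^{(i)}$.
It has an ideal of finite codimension
which is a hereditary subalgebra of a matrix algebra over $\Gamma_n$,
and its first diagonal block is $\Gamma_n$.
So it is $n$-admissible.
The generators of the subalgebra under consideration
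are represented by sequences in $\Sigma_n$ with entries in $\Her (O_n)$.
This completes the proof.
\end{proof}

\section{Local approximation}\label{Sec_Main}

We now prove the main theorem.
What remains is to find room inside $A$
for the representation $\pi$ which was added in Proposition~\ref{P_Lift}.

\begin{thm}\label{T_Main}
Let $G$ be a countably infinite amenable group
acting freely and minimally on a compact metric space~$X$,
with the uniform Rokhlin property and comparison.
Set $A = C^* (G, X)$, and assume that $K_0 (A)$ is torsion free.
Then for every finite set $F \subset A$ and every $\ep > 0$
there is a unital subhomogeneous subalgebra $B \subset A$ such that
$\dist (a, B) < \ep$ for all $a \in F$, and
\[
\tdim (B) < \infty
\qquad \text{and} \qquad
\rat (B) \leq \mdim (X, G) + \ep.
\]
\end{thm}

\begin{proof}
We may assume that $1 \in F = F^*$,
that the elements of $F$ are contractions of the form $\sum_g f_g u_g$
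with finitely many terms, and that $\ep$ is small.
Write $x \approx y$ if $\| x - y \|$ is at most an absolute constant times~$\ep$.
Since $\ep$ and $r$ are at our disposal,
it is enough to find $B$ which contains $F$ up to $\approx$
and satisfies $\tdim (B) < \infty$ and
$\rat (B) \leq \max (r / (1 - \ep), \, \ep)$.

\emph{Step 1: An approximation in a matrix algebra.}
Apply Proposition~\ref{P_Lift} to the algebras of Proposition~\ref{P_Cells},
and then apply~$\theta$.
After a small perturbation, $z - 1$ and the elements $k_a$
are matrices over $A_{\infty}$ supported on
\[
\C \oplus \big[ (\ell^2 (T) \oplus \C^l) \otimes \C^m \big],
\]
for some finite set $T \subset G$ and some $l$ and~$m$.
By Proposition~\ref{P_Cells}(\ref{Cells_Rep}),
we may also assume that $k_a$ is obtained from a matrix over
$[\Sigma_n \cap M_m (\Her (O_n))]$, with $\Sigma_n$ being $n$-admissible,
by multiplying the first row and the first column by $e_{11} \otimes (1 - h)$.

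By Remark~\ref{R_Facts}(\ref{F_UCT}) and a further perturbation,
there is a finite rank projection $Q$ on $\ell^2 (G)$
such that $\| [Q, \pi (a)] \| < \ep$ for $a \in F$,
and whose range consists of finitely supported vectors,
contains $\ell^2 (T)$, and has dimension $k \geq |T| + 1 / \ep$.
Fix an orthonormal basis $\xi_1, \ldots, \xi_k$ for this range,
and set $\rho (a) = Q \pi (a) Q \in M_k$.
Set $N = 1 + k m + l m$ and
\[
\widehat{a} = a \oplus (\rho (a) \otimes 1_m) \oplus 0 \in M_N (A).
\]
Compress the estimate of Proposition~\ref{P_Lift} to these coordinates,
and choose representing sequences.
For all sufficiently large $n$ we get
\begin{equation}\label{Eq_Mat}
z_n \widehat{a} z_n^* - \widehat{a}
 \approx k_{a, n} - \big( (1 - h_n) a \oplus 0 \oplus 0 \big)
\end{equation}
for $a \in F$.
Here $z_n$ is unitary,
and $z_n - 1$ and $k_{a, n}$ lie in the hereditary subalgebra of $M_N (A)$
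generated by $\diag (1 - h_n, \, v_n, \ldots, v_n)$.
Since $a$ commutes with~$h$,
the distance from $\widehat{a} (z_n - 1)^*$ to that subalgebra tends to zero.
Moreover, $k_{a, n}$ has the form described above.
In particular it belongs to the algebra $\Sigma_n' \subset M_N (A)$
obtained by compressing $M_{1 + k + l} (\Sigma_n)$
by $\diag (e_{11}, 1, \ldots, 1)$.

\emph{Step 2: A copy of $\rho$ inside the towers.}
Let $\eta > 0$.
Set $b = \ph_1 (t_n) \ph_2 (\beta)$,
where $\ph_1, \ph_2 \colon [0, 1] \to [0, 1]$ are continuous,
$\ph_1$ is $0$ on $[0, 3/4]$ and $1$ on $[7/8, 1]$,
and $\ph_2$ is $0$ on $[0, 1 - \eta]$ and $1$ on $[1 - \eta / 2, \, 1]$.
For finitely supported $\xi \in \ell^2 (G)$,
set $\Lambda (\xi) = \sum_g \xi (g) u_g b$.
As $\eta \to 0$ the support of $b$ shrinks to~$x_0$, uniformly in~$n$.
So, for fixed $\xi$, $\xi'$, and $a \in F$,
we have $\| a \Lambda (\xi) - \Lambda (\pi (a) \xi) \| \to 0$,
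and by freeness we eventually have
$\Lambda (\xi')^* \Lambda (\xi) = \langle \xi, \xi' \rangle b^2$.

Let $y$ be the row with entries $y_i = \Lambda (\xi_i)$, and set $e = y y^*$.
We can fix $\eta$, independently of~$n$, so small that
\begin{equation}\label{Eq_y}
y^* y = 1_k \otimes b^2
\qquad \text{and} \qquad
\| a y - y \rho (a) \| < 2 \ep
\end{equation}
for $a \in F$,
and so that Lemma~\ref{L_Tow}(\ref{T_rank}) holds with $\gamma = \ep / k$.
For large~$n$, Lemma~\ref{L_Tow} then shows that $y_i \in C_n$,
that $h_n y_i = y_i$,
and that $e$ has rank at most $\ep |S_i|$ at each point of~$Z_i$.

The space $X$ has no isolated points,
so we can fix disjoint nonempty open sets $U_1, \ldots, U_m$
contained in $\{ \beta > 1 - \eta / 2 \}$.
For large~$n$, the invariant measures of $U_j \cap \{ t_n > 7/8 \}$
are bounded away from zero, independently of~$n$,
while $\ocap (\ov{O_n}) \to 0$.
So comparison applies to these two sets.
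Set $x_j = \sum_{\nu} u_{g_{\nu}} \psi_{\nu}^{1/2}$,
where the $g_{\nu}$ are the resulting group elements
and the $\psi_{\nu} \geq 0$ are subordinate to the resulting cover,
with sum at most $1$ on $X$ and equal to $1$ on $\ov{O_n}$.
Then $b x_j = x_j$, we have $x_i^* x_j = 0$ for $i \neq j$,
and $x_j^* x_j$ is a function which is $1$ on~$O_n$.

Fix $n$ so large that everything above holds,
that the distance mentioned after~(\ref{Eq_Mat}) is less than~$\ep$,
and that $\| [h_n, a] \| < \ep$ and $\dist (h_n a, C_n) < \ep$ for $a \in F$.
We drop the subscript $n$ from $z_n$, $k_{a, n}$, $\Sigma_n$, and $\Sigma_n'$.

\emph{Step 3: The subhomogeneous algebra.}
Let $R$ be the row of length $k m$ with entries $y_i x_j$, and set
\[
Y = \begin{pmatrix} 1 & R & 0 \\ 0 & 0 & 1_{l m} \end{pmatrix}
\qquad \text{and} \qquad
d = \diag (1 - e, \, v_n, \ldots, v_n) \in M_N (A).
\]
We have $(1 - e) R = 0$, and $R^* R$ is diagonal with entries $x_j^* x_j$.
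Hence $\| Y \| \leq 2$ and $d (Y^* Y - 1) d = 0$.
So $x \mapsto Y x Y^*$ is an injective homomorphism
from $\ov{d M_N (A) d}$ to $M_{1 + l m} (A)$.
Its domain contains $z - 1$ and the elements $k_a$, because $(1 - h_n) e = 0$.

Set $I = \Sigma' \cap \ov{d M_N (A) d}$,
a hereditary subalgebra of~$\Sigma'$.
It contains the elements $k_a$ and the algebra
$I_0 = \ov{(1 - e) C_n^+ (1 - e)}$, placed in the first diagonal entry.
For $\mu \in M_k$ we have
\[
(y \mu y^* \oplus 0) Y = Y \big( y \mu y^* \oplus (\mu \otimes 1_m) \oplus 0 \big).
\]
The last factor commutes with $d$ and multiplies $\Sigma'$ into itself.
So $y \mu y^* \oplus 0$ multiplies $Y I Y^*$ into itself.
Also,
\[
y \mu \mu' y^* - (y \mu y^*) (y \mu' y^*) = (1 - e) y \mu \mu' y^* \in I_0.
\]
Therefore
\[
B_0 = Y I Y^* + (y M_k y^* \oplus 0)
\]
is a C*-subalgebra of $M_{1 + l m} (A)$.
It has the ideal $Y I Y^* \cong I$, with quotient $M_k$ or~$0$.
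So $B_0$ is subhomogeneous and $\tdim (B_0) < \infty$.

\emph{Step 4: The approximation.}
Let $a \in F$.
By~(\ref{Eq_y}) for $a$ and $a^*$,
we have $a e \approx y \rho (a) y^* \approx e a$.
Choose $a' \in C_n$ with $\| a' - h_n a \| < \ep$.
Using $h_n e = e$, we get
\[
h_n a \approx (1 - e) a' (1 - e) + (2 - e) y \rho (a) y^*
 \in I_0 + y M_k y^*.
\]
So $h_n a \oplus 0$ is in $B_0$ up to $\approx$.

Set $\widetilde{z} = 1 + Y (z - 1) Y^*$, a unitary in $M_{1 + l m} (A)$.
By~(\ref{Eq_y}), $(a \oplus 0) Y \approx Y \widehat{a}$
and $Y^* (a \oplus 0) \approx \widehat{a} Y^*$.
Since $\widehat{a} (z - 1)^*$ is within $\ep$ of $\ov{d M_N (A) d}$,
we also have
\[
(z - 1) Y^* Y \widehat{a} (z - 1)^* \approx (z - 1) \widehat{a} (z - 1)^*.
\]
Expanding, and using~(\ref{Eq_Mat}) at the second step, we get
\begin{equation}\label{Eq_Conj}
\widetilde{z} (a \oplus 0) \widetilde{z}^*
 \approx (a \oplus 0) + Y (z \widehat{a} z^* - \widehat{a}) Y^*
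 \approx (h_n a \oplus 0) + Y k_a Y^*.
\end{equation}
Thus the left hand side is in $B_0$ up to $\approx$.

Take $a = 1$.
Since $h_n - e \in I_0$,
the element $b_1 = (h_n \oplus 0) + Y k_1 Y^*$ is in~$B_0$.
By~(\ref{Eq_Conj}) and functional calculus,
there are a projection $q \in B_0$ with $q \approx b_1$
and a unitary $w \approx \widetilde{z}$ with $w (1 \oplus 0) w^* = q$.
Set $B = w^* q B_0 q w$.
This is a unital subalgebra of $A \oplus 0 = A$,
and it contains $F$ up to $\approx$.

\emph{Step 5: The dimension ratio.}
The irreducible representations of $B$ correspond to those of $B_0$
in which $q$ is nonzero, and their dimensions are the ranks of~$q$.
We may assume that $\| q - b_1 \| < 1$.
Then the rank of $q$ is at least the dimension of any subspace
on which $b_1$ acts as the identity.

With at most one exception, an irreducible representation of $B_0$
comes from one of~$I$,
and hence from an irreducible representation $\tau$ of~$\Sigma$.
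Identify $C_n^+$ with the first corner of~$\Sigma$.
Let $H_0$ be the range of $\tau (1 - e)$,
and let $H_1$ be the essential subspace of
$\tau \big( \Sigma \cap M_m (\Her (O_n)) \big)$.
Note that $H_1$ contains the range of $\tau (1 - h_n)$.
The space of the representation of $I$ is
\[
H_0 \oplus (\C^k \otimes H_1) \oplus (\C^l \otimes H_1).
\]
Since $(h_n \oplus 0) Y = Y (h_n \oplus 1 \oplus 0)$,
the element $b_1$ acts on it as $(h_n \oplus 1 \oplus 0) + k_1$.
By the form of~$k_1$, this operator is the identity on
\begin{equation}\label{Eq_Space}
\big( H_0 \cap \ker (\tau (1 - h_n)) \big)
 \oplus \big( (\C^k \ominus \ell^2 (T)) \otimes H_1 \big) \oplus 0.
\end{equation}

Suppose that $\tau$ corresponds to a point of $Z_i \subset \Prim (\Sigma^0)$.
The first summand of~(\ref{Eq_Space})
has codimension at most $\rank (\tau (1 - h_n))$ in~$H_0$,
and the second has dimension at least $\rank (\tau (1 - h_n))$.
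So the rank of $q$ is at least
\[
\dim (H_0) \geq |S_i| - \rank (\tau (e)) \geq (1 - \ep) |S_i|.
\]
By Lemma~\ref{L_Tow}(\ref{T_dim}),
these representations contribute to $\Prim_j (B)$
a set of dimension at most $r j / (1 - \ep)$.

Suppose instead that $\tau$ vanishes on $\Sigma^0$.
Such representations contribute to $\Prim_j (B)$ a set of dimension at most~$1$.
If $H_1 \neq 0$, the rank of $q$ is at least $k - |T| \geq 1 / \ep$.
If $H_1 = 0$, then $H_0 \neq 0$,
so $\tau$ is determined by a character of $C_n^+ / C_n$.
There is at most one such~$\tau$.
So for $j < 1 / \ep$ the contribution is finite.
It follows, as in Notation~\ref{N_Sub},
that $\rat (B) \leq \max (r / (1 - \ep), \, \ep)$.
\end{proof}

\begin{cor}\label{C_Main}
Let $G$ be a countably infinite group with finite conjugacy classes,
for example $\Z^d$,
acting freely and minimally on a compact metric space~$X$.
Assume that $K_0 (C^* (G, X))$ is torsion free.
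Then for every $\ep > 0$,
the algebra $C^* (G, X)$ is locally approximated
by recursive subhomogeneous algebras of finite topological dimension
with dimension ratio at most $\mdim (X, G) + \ep$.
It has locally finite decomposition rank,
and hence locally finite nuclear dimension.
\end{cor}

\begin{proof}
Free minimal actions have the marker property.
For these groups, Corollary~E of~\cite{Nr} says that the marker property
implies the uniform Rokhlin property and comparison.
So Theorem~\ref{T_Main} applies.
A separable unital subhomogeneous algebra $B$ with $\tdim (B) < \infty$
has a recursive subhomogeneous decomposition of finite topological dimension
(Section~2 of~\cite{PhRsh}),
and its decomposition rank is $\tdim (B)$ by~\cite{Wn}.
\end{proof}

\begin{rmk}\label{R_Ex}
For $G = \Z^d$ the hypothesis is topological.
By Connes' Thom isomorphism, $K_0 (C^* (\Z^d, X))$
is the group $K^d$ of the mapping torus $(X \times \R^d) / \Z^d$.
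For example, suppose that the action is an extension,
with contractible fibers, of a free $\Z^d$ odometer.
The factor map is then an isomorphism on K-theory.
By the Pimsner--Voiculescu sequence,
$K_0 (C^* (\Z^d, X))$ is the same as for the odometer,
namely a direct limit of copies of $K^0 ((S^1)^d)$.
So Corollary~\ref{C_Main} applies, whatever the mean dimension is.
\end{rmk}

\begin{rmk}\label{R_Sharp}
The bound on the dimension ratio can't be lowered in general.
Local approximation with ratio at most $r$ implies $\rc (A) \leq r / 2$,
by Theorem~5.1 of~\cite{Tm} and Lemma~4.5 of~\cite{PhRc}.
(See Section~4 of~\cite{EN} for the choice of decompositions.)
For $G = \Z$, it is shown in~\cite{OA}
that $\rc (A) = \frac{1}{2} \mdim (X, \Z)$.
\end{rmk}

\section{Open problems}\label{Sec_Prob}

The main point left open is the following.

\begin{qst}\label{Q_Tor}
Does Theorem~\ref{T_Main} remain true when $K_0 (A)$ has torsion?
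\end{qst}

For actions of $\Z^d$ with mean dimension zero,
the answer is yes, by classification.
In our argument the hypothesis is needed only for~(\ref{Eq_Ext}),
and it could be dropped if the map $K_0 (D) \to K_0 (D')$
in Proposition~\ref{P_Cells} could be made injective.
This appears to require two dimensional cells.
We used the fact that approximate unitaries, approximate projections,
and the approximate relation in Lemma~\ref{L_Log}
can be perturbed to exact ones.
The corresponding statement for two dimensional cells is false in general.

\begin{qst}\label{Q_Lim}
Under the hypotheses of Theorem~\ref{T_Main},
is $A$ a direct limit of recursive subhomogeneous algebras
whose dimension ratios have limit superior at most $\mdim (X, G)$?
\end{qst}

The subalgebras constructed here are not nested.
One would need to control the unitary of Proposition~\ref{P_Lift}
on the whole of an earlier subalgebra.

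\begin{qst}\label{Q_All}
Does $C^* (G, X)$ have locally finite nuclear dimension
for every free minimal action of a countable amenable group
on a compact metric space?
\end{qst}

\end{document}
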